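\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Na}{\nabla_{\!\alpha}}
\newcommand{\La}{\Delta_\alpha}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e_1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bq}{\mathbf q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}
\newcommand{\CX}{\mathcal X}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
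\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}
\title[Threshold and resonances for steady MHD layers]{Sharp threshold and resonant periods for Prandtl expansions of steady MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shear boundary layers of the steady incompressible MHD system on a periodic half plane, with a no-slip, perfectly conducting wall and with viscosity and resistivity of order $\vep$. We prove that they are stable under forces of size $\vep^{1/2}$ in $L^2$, for every period outside a discrete set. The tangential magnetic field must not vanish, but the flow may cross the Alfv\'en speed. The exponent $1/2$ is sharp. The exceptional periods are characterized by the linearized boundary layer equations: the stability estimate fails at each of them, and they do occur. The earlier result of Liu, Yang and Zhang requires a magnetic field that dominates the velocity, a smallness condition on the period, and forces smaller than $\vep^{3/4}$ in a weighted norm.
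\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\mathbb T_\varrho\times\R_+$, where $\mathbb T_\varrho=\R/2\pi\varrho\mathbb Z$. We consider the steady MHD system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\mathbf U\cdot\nabla\mathbf U-\mathbf H\cdot\nabla\mathbf H+\nabla P-\mu\vep\Delta\mathbf U=\mathbf F_{\mathbf U},\\
&\mathbf U\cdot\nabla\mathbf H-\mathbf H\cdot\nabla\mathbf U-\ka\vep\Delta\mathbf H=\mathbf F_{\mathbf H},\\
&\nabla\cdot\mathbf U=\nabla\cdot\mathbf H=0,\qquad \mathbf U|_{y=0}=(\pa_yH_1,H_2)|_{y=0}=\mathbf 0,
\end{aligned}\right.
\end{equation}
with fixed $\mu,\ka>0$ and small $\vep>0$. Prandtl's theory predicts an ideal flow away from the wall, joined to the boundary data by a layer of width $\sqrt\vep$. We ask for which layers, which periods and which forces this picture can be justified in Sobolev spaces.

For the unsteady Navier--Stokes equations, the Prandtl expansion holds for analytic data \cite{SC} and can fail in Sobolev spaces \cite{Gr}. The steady problem is better behaved; see \cite{GN} for a moving plate and \cite{GI} for the no-slip condition. On the periodic half plane, G\'erard-Varet and Maekawa \cite{GM} proved the stability of positive shear layers for small periods and forces of size $\vep^{3/4}|\log\vep|^{-1}$. They asked whether the restriction on the period is only technical. Chen, Wu and Zhang \cite{CWZ} replaced it by a spectral assumption on the linearized operator.

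For unsteady MHD, a nonvanishing tangential magnetic field stabilizes the layer \cite{GP,LXY1,LXY2}. Steady expansions have been justified over a moving plate \cite{DLX}, in a rectangle with a weak field \cite{BS}, and in a disk near a rigid rotation that stays away from the Alfv\'en speed \cite{GLZ}. The work closest to ours, and to our knowledge the best result on shear layers for \eqref{mhd}, is that of Liu, Yang and Zhang \cite{LYZ}. We recall it after fixing the setting.

Put $Y=y/\sqrt\vep$. The shear flow $\mathbf U=U_s(Y)\be$, $\mathbf H=H_s(Y)\be$ solves \eqref{mhd} with the forces $-\mu U_s''\be$ and $-\ka H_s''\be$.

\medskip\noindent{\bf Assumptions.}
\begin{itemize}
\item[(A1)] $U_s,H_s\in C^3(\R_+)\cap C^1(\overline{\R_+})$, $U_s(0)=H_s'(0)=0$, and
\[
\bar M:=\sum_{j=1}^3\sup_{Y>0}(1+Y)^3\big(|U_s^{(j)}|+|H_s^{(j)}|\big)<\infty .
\]
The limits of $U_s,H_s$ at infinity are denoted by $U_E,H_E$.
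\item[(A2)] $\inf|H_s|>0$.
\item[(A3)] $H_E^2\ne U_E^2$, the zeros of $G_s:=H_s^2-U_s^2$ are simple, and $U_s$ has the same sign at all of them.
\end{itemize}
The zeros $0<Y_1<\dots<Y_m$ of $G_s$, with $m\ge0$, are the \emph{Alfv\'en points}. The sign condition is automatic if $m\le1$ or if the flow has no reversal. For example, $H_s=1$, $U_s=U_E\tanh Y$ is allowed for every $U_E\neq\pm1$. The system is invariant under $\mathbf H\mapsto-\mathbf H$ and under reflection in $x$. We therefore assume that $H_s>0$ and $U_s(Y_j)=H_s(Y_j)$ for all $j$. Then $\inf(H_s+U_s)>0$, so that
\begin{equation}\label{onefamily}
|H_s-U_s|\le C|G_s| .
\end{equation}

Let $W=(\bu,\bh)=(u,v,h,g)$ be the perturbation of the shear flow and $F=(\bff,\bq)$ that of the forces. Then
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\CL_\vep W+(\nabla P,\mathbf 0)=F-\CN(W,W),\\
&\nabla\cdot\bu=\nabla\cdot\bh=0,\qquad \bu|_{y=0}=(\pa_yh,g)|_{y=0}=\mathbf 0,
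\end{aligned}\right.
\end{equation}
where
\begin{align*}
\CL_\vep W&=\begin{pmatrix}U_s\pa_x\bu-H_s\pa_x\bh+(v\pa_yU_s-g\pa_yH_s)\be-\mu\vep\Delta\bu\\
U_s\pa_x\bh-H_s\pa_x\bu+(v\pa_yH_s-g\pa_yU_s)\be-\ka\vep\Delta\bh\end{pmatrix},\\
\CN(W,\tilde W)&=\big(\bu\cdot\nabla\tilde\bu-\bh\cdot\nabla\tilde\bh,\ \bu\cdot\nabla\tilde\bh-\bh\cdot\nabla\tilde\bu\big).
\end{align*}
We write $W=\sum_nW_n(y)e^{inx/\varrho}$, $\CP_0W=W_0=(u_0,0,h_0,0)$ and $\CQ_0=I-\CP_0$. As in \cite{LYZ}, we consider forces with
\[
F\in L^2(\Omega),\qquad \CP_0F=0,\qquad \nabla\cdot\bq=0,\qquad q_2|_{y=0}=0,
\]
which we call \emph{admissible}. Let $Z(y)=y/(1+y)$. The main theorem of \cite{LYZ} solves \eqref{pert} under (A1), (A2) and the three conditions
\begin{equation}\label{old}
\begin{gathered}
\inf G_s>0,\qquad \varrho(\bar M+\bar M^4)\ll1,\\
\|F\|_{L^2(\Omega)}+\vep^{-\frac14}\|Z^{\frac12}F\|_{L^2(\Omega)}\ll\vep^{\frac34}|\log\vep|^{-3-\eta}\quad(\eta>0).
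\end{gathered}
\end{equation}
(The weight used there is equivalent to $Z$.) We relax the first condition to (A3), and replace the other two by optimal ones.

We call $k>0$ \emph{resonant} if the linearized boundary layer equations
\begin{equation}\label{res}
\left\{\begin{aligned}
&ik(U_s\phi'-U_s'\phi-H_s\psi'+H_s'\psi)=\mu\phi''',\qquad ik(U_s\psi-H_s\phi)=\ka\psi'',\\
&\phi(0)=\phi'(0)=\psi(0)=0,\qquad (\phi',\psi')\in H^2(\R_+),
\end{aligned}\right.
\end{equation}
have a nonzero solution. Let $\CR$ be the set of resonant frequencies, and let
\[
\Sigma=\{n/k:\ n\ge1,\ k\in\CR\}.
\]
These sets do not depend on $\vep$. Finally, $\CX$ is the space of $W\in H^2(\Omega)$ with $\CP_0W=0$ that satisfy the second line of \eqref{pert}, with the norm
\begin{align*}
\|W\|_\CX={}&\big\||\pa_x|^{\frac23}W\big\|_{L^2(\Omega)}+\vep\|\nabla^2W\|_{L^2(\Omega)}\\
&+\big\||\pa_x|^{\frac7{10}}(\bu-\bh)\big\|_{L^2(\Omega)}+\|Z^{\frac12}\pa_xW\|_{L^2(\Omega)} .
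\end{align*}
The equations for the mean leave one constant in $h_0$ free. By a \emph{solution} of \eqref{pert} we mean one with $\CQ_0W\in\CX$, $\pa_yW_0\in L^2(\R_+)$, $\nabla P\in L^2(\Omega)$ and $h_0(0)=0$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. Then $\CR$ is finite. For every $\varrho\notin\Sigma$ there are $\delta_0,\delta_1,\vep_0,C>0$ with the following property. If $0<\vep<\vep_0$ and $F$ is admissible with
\begin{equation}\label{thr}
\|F\|_{L^2(\Omega)}\le\delta_1\vep^{\frac12},
\end{equation}
then \eqref{pert} has exactly one solution with $\|\CQ_0W\|_\CX\le\delta_0\vep^{1/2}$. It satisfies
\begin{align}
\|\CQ_0W\|_\CX&\le C\|F\|_{L^2(\Omega)},\label{e1}\\
\|\CQ_0W\|_{L^\infty(\Omega)}&\le C\vep^{-\frac14}|\log\vep|^{\frac12}\|F\|_{L^2(\Omega)},\label{e2}\\
\|W_0\|_{L^\infty(\R_+)}+\|\pa_yW_0\|_{L^2(\R_+)}&\le C\vep^{-1}\|F\|_{L^2(\Omega)}^2.\label{e3}
\end{align}
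In particular, the Prandtl expansion holds in $L^\infty(\Omega)$ whenever $\|F\|_{L^2(\Omega)}=o(\vep^{1/2})$.

If $\inf G_s>0$, one may add $\|\pa_xW\|_{L^2(\Omega)}$ to the norm of $\CX$. The logarithm in \eqref{e2} can then be dropped, and $h_0(0)=0$ may be replaced by $h_0(\infty)=0$.
\end{theorem}

\begin{theorem}\label{sharp}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[(a)] Let $\varrho\notin\Sigma$ and $0<\delta\le\delta_1$. There are a smooth function $u_*(y)\not\equiv0$, independent of $\vep$, and admissible forces with $\|F^\vep\|_{L^2(\Omega)}\le\delta\vep^{1/2}$, such that the solution in Theorem \ref{main} has $u_0=u_*$ for all small $\vep$.
\item[(b)] Let $\varrho\in\Sigma$. For all small $\vep$ there is a nonzero $W^\vep\in\CX$ that solves $\CL_\vep W^\vep+(\nabla P^\vep,\mathbf0)=F^\vep$ with $F^\vep$ admissible and
\begin{equation}\label{quasi}
\|F^\vep\|_{L^2(\Omega)}+\vep^{-\frac14}\|Z^{\frac12}F^\vep\|_{L^2(\Omega)}\le C\vep^{\frac12}\|W^\vep\|_{L^2(\Omega)} .
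\end{equation}
The existence of solutions satisfying \eqref{e1} with $C$ independent of $\vep$ fails, whatever positive bound replaces the right side of \eqref{thr}.
\item[(c)] $\CR$ is empty if $\bar M\le c(\mu,\ka,H_E)$. On the other hand, for all $\mu,\ka>0$ there is a smooth profile with $\inf G_s>0$ for which $\CR$ is not empty.
\end{itemize}
\end{theorem}

\begin{remark}
We compare these statements with \cite{LYZ}.
\begin{itemize}
\item[(a)] For a force concentrated in the layer, the admissible size in $L^2$ grows from $\vep^{3/4}$ (up to logarithms) to $\vep^{1/2}$. For a force supported away from the wall it grows from $\vep$ to $\vep^{1/2}$. At the size $\vep^{1/2}$ the inviscid limit itself can change, by Theorem \ref{sharp}(a).
\item[(b)] A bounded interval contains only finitely many points of $\Sigma$. The periods allowed by \eqref{old} lie outside $\Sigma$. Indeed, for them \cite[Proposition 3.1]{LYZ} bounds $\|W^\vep\|_{L^2(\Omega)}$ by $C|\log\vep|^2$ times the left side of \eqref{quasi}. By Theorem \ref{sharp}(b) and (c), the theorem of \cite{LYZ} is false if the condition on the period is simply deleted.
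\item[(c)] The solution norm in \cite{LYZ} also contains weighted quantities that exploit the smallness of $Z^{1/2}F$. We neither use nor reprove those bounds.
\end{itemize}
\end{remark}

\begin{remark}
The condition $H_E^2\ne U_E^2$ is needed for a uniform linear estimate. If $U_E=H_E$ and $\bu=\bh$ is a fixed smooth field supported in $1<y<2$, then $\CL_\vep W=O(\vep)$. We do not treat multiple zeros of $G_s$, or Alfv\'en points with both signs of $U_s$. Theorem \ref{sharp}(a) concerns the solution of Theorem \ref{main}; we do not exclude other solutions outside the ball of uniqueness.
\end{remark}

The proof rests on the following points.
\begin{itemize}
\item[(a)] \underline{Alfv\'en points}. We remove the stretching terms with the good unknowns of \cite{LXY2}, in the divergence-free form given in \cite{LYZ}. The leading operator is then multiplication by $G_s$, modulo a gradient. Lemma \ref{key} shows that it is coercive up to an error at the scale of the critical layer. The error is controlled by a cross-helicity identity, in which the dissipation carries the weight $U_s$.
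\item[(b)] \underline{The wall}. As in \cite{GM,CWZ}, we first work with a slip condition and then restore no-slip by a corrector. Since $H_s(0)\ne0$, the corrector is an explicit sum of exponentials, and nothing is lost at the wall.
\item[(c)] \underline{Bounded frequencies}. These are handled by compactness, as in \cite{CWZ}. The limit problem \eqref{res} is analytic in $k$, which gives the finiteness of $\CR$.
\item[(d)] \underline{The nonlinearity}. It couples only opposite Els\"asser fields $\bu\pm\bh$ \cite{El}, and by \eqref{onefamily} the field $\bu-\bh$ is less singular at the Alfv\'en points. This avoids a logarithmic loss. The mean flow is treated as a quadratic function of the oscillation. It is the steady streaming familiar in fluid mechanics \cite{Ri}, and it sets the threshold.
\end{itemize}

Section 2 contains the coercivity inequality. Sections 3 and 4 treat the linear and the nonlinear problem, and Section 5 proves Theorem \ref{sharp}.

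\medskip\noindent{\bf Notations.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the Hermitian product of $L^2(\R_+)$. The variable is $Y$ in Sections 2 and 3, and $y$ in Section 4. The constants in $\lesssim$ and $\sim$ may depend on $\mu,\ka$ and the profile, and on $\varrho$ in estimates on $\Omega$ and in Section 4. They do not depend on $\vep$ or on the frequency unless this is stated.

\section{Coercivity at the Alfv\'en points}

For $\alpha>0$ put
\[
\Na=(i\alpha,\pa_Y),\quad \La=\pa_Y^2-\alpha^2,\quad D\xi=(\xi',-i\alpha\xi),\quad\curl\mathbf w=w_1'-i\alpha w_2 .
\]
Thus $\curl D=\La$. Integration by parts gives
\begin{equation}\label{ibp}
\langle\Na p,D\xi\rangle=0,\qquad\langle\mathbf w,D\xi\rangle=-\langle\curl\mathbf w,\xi\rangle\qquad(p,\mathbf w\in H^1,\ \xi\in H^1_0).
\end{equation}
If $\xi\in H^3$, $\xi(0)=\xi''(0)=0$ and $\bb=D\xi$, it also gives
\begin{equation}\label{slipid}
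\|\Na\bb\|=\|\La\xi\|,\qquad\|\Na^2\bb\|=\|\La\bb\|,\qquad\|\Na\bb\|^2\le\|\bb\|\,\|\La\bb\| .
\end{equation}
We use freely the inequalities $\|w\|_{L^\infty}^2\le2\|w\|\|w'\|$ and $\|w'\|^2\lesssim\|w\|\|w''\|$, and Hardy's inequality $\|\xi/Y\|\le2\|\xi'\|$ for $\xi(0)=0$.

In the rest of this section, $\xi\in H^2\cap H^1_0$, $\bb=D\xi$, and
\begin{equation}\label{ray}
G_s\bb=\Na\pi+\bS,\qquad\pi\in H^1,\quad\bS\in L^2 .
\end{equation}

\begin{lemma}\label{easy}
We have $\|G_s\bb\|\lesssim\|\bS\|+\|\xi\|$. If $k=\alpha/\sqrt\vep\ge1$ and $Z=Z(\sqrt\vep Y)$, then
\begin{equation}\label{wt}
\|Z^{\frac12}G_s\bb\|\lesssim\|\bS\|+k^{-\frac12}\|\bb\| .
\end{equation}
If $m=0$, then $\|\bb\|\lesssim\|\bS\|$.
\end{lemma}

\begin{proof}
For $\theta=1$ or $\theta=Z$, test \eqref{ray} with $D(\theta G_s\xi)=\theta G_s\bb+(\theta G_s)'\xi\be$. We get
\[
\|\theta^{\frac12}G_s\bb\|^2\le\|\bS\|\,\|\theta^{\frac12}G_s\bb\|+(\|\bS\|+\|G_s\bb\|)\,\|(\theta G_s)'\xi\| .
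\]
The case $\theta=1$ gives the first bound. Since $Y|G_s'|$ is bounded, $|(ZG_s)'|\lesssim\sqrt\vep$. Also $\sqrt\vep\|\xi\|\le k^{-1}\|\bb\|$, and \eqref{wt} follows. If $m=0$, test \eqref{ray} with $\bb$.
\end{proof}

\begin{lemma}\label{key}
Let $m\ge1$. There is $\ell_0>0$ such that, for all $\alpha>0$ and $0<\ell\le\ell_0$,
\[
\|\bb\|\lesssim M,\qquad\|G_s\bb\|\lesssim\ell^{\frac14}M,\qquad\text{where }M=\ell\|\Na\bb\|+\ell^{-1}\|\bS\| .
\]
\end{lemma}

\begin{proof}
If $\alpha\ge1/\ell$, then $\|\bb\|\le\ell\|\Na\bb\|\le M$, and Lemma \ref{easy} gives $\|G_s\bb\|\lesssim\ell M$. So let $\alpha\le1/\ell$. With $\Pi=i\alpha\pi$, equation \eqref{ray} reads
\begin{equation}\label{Pi}
G_s\xi'=\Pi+S_1,\qquad\Pi'=\alpha^2G_s\xi-i\alpha S_2 .
\end{equation}

\underline{Step 1: the critical layer}. Let $I_j=(Y_j-\ell,Y_j+\ell)$. There $|G_s|\lesssim\ell$, so
\[
\|\Pi'\|_{L^2(I_j)}\lesssim\ell\alpha^2\|\xi\|+\alpha\|\bS\|\lesssim M .
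\]
Hence $|\Pi-\Pi(Y_j)|\lesssim\ell^{1/2}M$ on $I_j$. Likewise $|\xi'-\xi'(Y_j)|\le\ell^{1/2}\|\xi''\|\le\ell^{-1/2}M$ on $I_j$. The first equation in \eqref{Pi} now gives
\[
\|G_s\,\xi'(Y_j)-\Pi(Y_j)\|_{L^2(I_j)}\lesssim\ell M .
\]
On $I_j$ we have $G_s=G_s'(Y_j)(Y-Y_j)+O(\ell^2)$ with $G_s'(Y_j)\ne0$, and $Y-Y_j$ is orthogonal to constants. For small $\ell$ the left side is therefore at least $c\ell^{3/2}|\xi'(Y_j)|+c\ell^{1/2}|\Pi(Y_j)|$. We conclude that
\begin{equation}\label{step1}
|\Pi(Y_j)|\lesssim\ell^{\frac12}M,\qquad\|\xi'\|_{L^2(I_j)}\lesssim M .
\end{equation}

\underline{Step 2: the energy}. By \eqref{Pi}, $(\Pi\bar\xi)'=G_s|\bb|^2-\bS\cdot\bar\bb$. Integrate this over each interval on which $G_s$ keeps its sign. With $E^2=\int_0^\infty|G_s||\bb|^2$ we obtain
\[
E^2\le2\sum_j|\Pi(Y_j)||\xi(Y_j)|+\|\bS\|\|\bb\| .
\]
The bounds $|\xi(Y_j)|^2\le Y_j\|\xi'\|^2$ and $|\xi(Y_j)|^2\le2\|\xi\|\|\xi'\|$ show that $|\xi(Y_j)|\lesssim(1+\alpha)^{-1/2}\|\bb\|$. Using \eqref{step1} and $\ell(1+\alpha)\le2$, we get
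\begin{equation}\label{step2}
E^2\lesssim\ell^{\frac12}(1+\alpha)^{-\frac12}M\|\bb\|,\qquad\text{and so}\qquad(1+\alpha)E^2\lesssim M\|\bb\| .
\end{equation}
Since the zeros of $G_s$ are simple and its limit is not zero, $(G_sG_s')'+C|G_s|\ge c>0$. Multiplying by $|\xi|^2$ and integrating by parts gives $\|\xi\|^2\lesssim\int|G_s|(|\xi||\xi'|+|\xi|^2)$. Therefore
\begin{equation}\label{b2}
\|b_2\|^2=\alpha^2\|\xi\|^2\lesssim(1+\alpha)E^2\lesssim M\|\bb\| .
\end{equation}

\underline{Step 3: conclusion}. By \eqref{Pi} and Lemma \ref{easy},
\[
\|\Pi'\|\le\alpha\|G_s\bb\|+\alpha\|\bS\|\lesssim M+\|b_2\| .
\]
Fix a small $d>0$. On $\ell\le|Y-Y_j|\le d$ we have
\[
|\xi'|\lesssim\frac{|\Pi(Y_j)|+|\Pi-\Pi(Y_j)|+|S_1|}{|Y-Y_j|}.
\]
By \eqref{step1} and Hardy's inequality, the $L^2$ norm of $\xi'$ on this set is at most $C(M+\|b_2\|)$. At distance at least $d$ from all the $Y_j$, the $L^2$ norm of $\bb$ is at most $CE$. Together with \eqref{step1}--\eqref{b2}, this gives $\|\bb\|^2\lesssim M^2+M\|\bb\|$. Thus $\|\bb\|\lesssim M$, and \eqref{step2} gives $\|G_s\bb\|\lesssim E\lesssim\ell^{1/4}M$.
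\end{proof}

\section{Linear stability}

The aim of this section is the following result.

\begin{proposition}\label{lin}
The set $\CR$ is finite. If $\varrho\notin\Sigma$ and $\vep$ is small, then for every admissible $F$ the equation $\CL_\vep W+(\nabla P,\mathbf0)=F$ has a unique solution $W\in\CX$, $\nabla P\in L^2(\Omega)$, and
\[
\|W\|_\CX\lesssim\|F\|_{L^2(\Omega)} .
\]
If $m=0$, then also $\|\pa_xW\|_{L^2(\Omega)}\lesssim\|F\|_{L^2(\Omega)}$.
\end{proposition}

We study one Fourier mode at a time, in the variable $Y$, and drop the index $n$. By conjugation we may assume $k=n/\varrho>0$. Put $\alpha=k\sqrt\vep$. The constraints give $\bu=D\phi$, $\bh=D\psi$ and $\bq=Dr$ with $r\in H^1_0$. After rescaling the pressure, the equations are
\begin{equation}\label{mode}
\left\{\begin{aligned}
&ik\big(U_s\bu-H_s\bh-(U_s'\phi-H_s'\psi)\be\big)+\Na p-\mu\La\bu=\bff,\\
&ikD(U_s\psi-H_s\phi)-\ka\La\bh=\bq .
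\end{aligned}\right.
\end{equation}
Here $p\in H^1$, and $W=(\bu,\bh)$ lies in
\[
\CD=\{(D\phi,D\psi):\ \phi,\psi\in H^3,\ \phi(0)=\phi'(0)=\psi(0)=\psi''(0)=0\}.
\]
We regard $k>0$ and $\vep\in(0,1]$ as free parameters, and write $F=(\bff,\bq)$.

\subsection{Comparison with the far field}
Let
\[
\sA=\begin{pmatrix}U_E&-H_E\\-H_E&U_E\end{pmatrix},\qquad\sB=\begin{pmatrix}\mu&0\\0&\ka\end{pmatrix}.
\]
The matrix $\sA$ is invertible by (A3). System \eqref{mode} can be written as
\begin{equation}\label{far}
ik\sA W+(\Na p,\mathbf0)-\sB\La W=F-ikKW .
\end{equation}
The entries of $KW$ are sums of terms of the types $(U_s-U_E)W$, $(H_s-H_E)W$, $U_s'(\phi,\psi)$ and $H_s'(\phi,\psi)$. Since $|(\phi,\psi)|\lesssim(1+Y)^{3/2}\|(1+Y)^{-1}W\|$, we have
\begin{equation}\label{K}
\|KW\|\le C\bar M\|(1+Y)^{-1}W\|
\end{equation}
with an absolute constant. In particular, $K$ is compact from $H^2$ to $L^2$.

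\begin{lemma}\label{const}
Problem \eqref{mode} defines a Fredholm operator of index zero from $\CD\times H^1$ to $L^2\times DH^1_0$. Its solutions satisfy
\begin{equation}\label{farest}
k\|W\|+\|\Na^2W\|\le C_E\big(\|F\|+k\bar M\|(1+Y)^{-1}W\|\big),
\end{equation}
where $C_E$ depends only on $\mu,\ka,\|\sA\|,\|\sA^{-1}\|$.
\end{lemma}

\begin{proof}
Let $N$ be the $L^2$ norm of the right side of \eqref{far}. Testing with $W$ and taking real parts gives $\|\Na W\|^2\lesssim N\|W\|$. We use the standard Stokes estimate $\|\Na^2\bu\|\lesssim\|\Na p-\mu\La\bu\|$, whose constant is independent of $\alpha$ by scaling. Together with \eqref{slipid} it gives
\[
\|\Na^2W\|\lesssim N+k\|W\| .
\]
Next, test with $\sA W$. The pressure drops out and only one boundary term remains, so
\[
k\|W\|^2\lesssim N\|W\|+\|\Na W\|^2+|u'(0)||h(0)| .
\]
Moreover $|u'(0)||h(0)|\lesssim\|\Na W\|\,\|\Na^2W\|^{1/2}\|W\|^{1/2}$. Hence $t=k\|W\|$ satisfies
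\[
t^2\lesssim Nt+t\,N^{\frac12}(N+t)^{\frac12},
\]
and so $t\lesssim N$. With \eqref{K} this proves \eqref{farest}.

For fixed $\alpha$, the left side of \eqref{far} is an isomorphism when $k=0$. The bound $\|\Na^2W\|\lesssim N$ is uniform in $k$, so it is an isomorphism for every $k>0$ by the method of continuity. Since $K$ is compact, the index is zero.
\end{proof}

The last term of \eqref{farest} can be absorbed, giving
\begin{equation}\label{maxreg}
k\|W\|+\|\Na^2W\|\lesssim\|F\|,
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $\alpha^2\ge\Lambda k$ with $\Lambda$ large, because $\alpha^2\|W\|\le\|\Na^2W\|$.
\item[(ii)] $k\le k_0$ with $k_0$ small, because $k\|W\|_{L^\infty}\lesssim k^{1/4}(k\|W\|)^{3/4}\|W''\|^{1/4}$.
\item[(iii)] $\bar M\le c(\mu,\ka,H_E)$. Here $|U_E|\le\bar M$, so $C_E$ stays bounded.
\end{itemize}

\subsection{Estimate on high modes}

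\begin{proposition}\label{high}
There is $k_1\ge1$ such that, for $k\ge k_1$, every solution of \eqref{mode} satisfies
\begin{equation}\label{highest}
k^{\frac23}\|W\|+\|\Na^2W\|+k^{\frac7{10}}\|\bu-\bh\|+k\|Z^{\frac12}W\|\lesssim\|F\| .
\end{equation}
If $m=0$, it satisfies \eqref{maxreg}.
\end{proposition}

By (i) we may assume $\alpha^2\le\Lambda k$. Following \cite{LXY2,LYZ}, set
\[
\xi=\psi/H_s,\qquad\chi=\phi-U_s\xi,\qquad\ba=D\chi,\qquad\bb=D\xi .
\]
Then
\begin{equation}\label{back}
\bu=\ba+U_s\bb+U_s'\xi\be,\qquad\bh=H_s\bb+H_s'\xi\be,
\end{equation}
and $(\ba,\bb)\in\CD$ because $U_s(0)=H_s'(0)=0$. The second equation of \eqref{mode} becomes
\[
-ik\chi-\ka\La\xi=s:=(r+2\ka H_s'\xi'+\ka H_s''\xi)/H_s,\qquad s\in H^1_0 .
\]
The bracket in the first equation equals $U_s\ba-G_s\bb-U_s'\chi\be$. Eliminating $ik\ba$ and $ik\chi$ from it, we obtain
\begin{equation}\label{model}
\left\{\begin{aligned}
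-ikG_s\bb+\Na p-\mu\La\ba-(\mu+\ka)U_s\La\bb&=\bR_1,\\
-ik\ba-\ka\La\bb&=\bR_2,
\end{aligned}\right.
\end{equation}
where $\bR_2=Ds$ and
\[
\bR_1=\bff+U_s\bR_2-U_s'(\ka\La\xi+s)\be+\mu\big(2U_s'\bb'+U_s''\bb+\La(U_s'\xi)\be\big).
\]
By (A1), (A2) and Hardy's inequality,
\begin{equation}\label{R}
R:=\|\bR_1\|+\|\bR_2\|\lesssim\|F\|+\|\bb\|+\|\Na\bb\| .
\end{equation}
In the next two lemmas, $\bR_1,\bR_2\in L^2$ are arbitrary. We put
\[
\CE(\ba,\bb)=k\|\ba\|+\|\Na^2\ba\|+\|\Na^2\bb\|+k^{\frac23}\|\bb\|+k^{\frac34}\|G_s\bb\|,
\]
and we add $k\|\bb\|$ to $\CE$ when $m=0$.

\begin{lemma}\label{slip}
Let $\chi,\xi\in H^3$ and $p\in H^1$ solve \eqref{model}, with $\chi=\chi''=\xi=\xi''=0$ at $Y=0$. If $k$ is large, then $\CE(\ba,\bb)\lesssim R$.
\end{lemma}

\begin{proof}
Put $T=R+\|\La\ba\|+\|\La\bb\|$. The second equation and \eqref{slipid} give
\begin{equation}\label{aest}
\|\ba\|\lesssim k^{-1}T,\qquad\|\Na\ba\|\lesssim k^{-\frac12}T .
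\end{equation}
The first equation has the form \eqref{ray} with $\|\bS\|\lesssim T/k$.

\underline{Step 1: second derivatives}. Let $\omega=\La\chi$ and $J=\La\xi$. Both lie in $H^1_0$. Subtracting $U_s$ times the second equation from the first gives
\[
ik(U_s\ba-G_s\bb)+\Na p-\mu(D\omega+U_sDJ)=\bR_1-U_s\bR_2 .
\]
Test this with $D(\omega+U_sJ)$, test the second equation with $D(H_s^2J)$, and add. By \eqref{ibp}, the terms containing $k$ sum to
\[
-ik\int\big(U_s|\omega|^2-U_sG_s|J|^2-2G_s\re(\omega\bar J)\big)-ik\langle U_s'a_1-G_s'b_1,\omega+U_sJ\rangle .
\]
The integral is real. Taking real parts, we find
\begin{align*}
\mu\|\La\ba+U_s\La\bb\|^2+\ka\|H_s\La\bb\|^2\lesssim{}&(R+\|J\|)(T+\|J\|)\\
&+k(\|\ba\|+\|\bb\|)(\|\omega\|+\|J\|).
\end{align*}
By (A2) and \eqref{slipid}, it follows that
\begin{equation}\label{ens}
T^2\lesssim R^2+\|\Na\bb\|^2+k(\|\ba\|+\|\bb\|)(\|\Na\ba\|+\|\Na\bb\|).
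\end{equation}
If $m=0$, Lemma \ref{easy} shows that $\bb$ also satisfies \eqref{aest}. Then $T^2\lesssim R^2+k^{-1/2}T^2$, and the lemma follows.

Now let $m\ge1$, and put $X=k^{1/3}\|\Na\bb\|$. Lemma \ref{key} with $\ell=k^{-1/3}$ gives
\begin{equation}\label{best}
\|\bb\|\lesssim k^{-\frac23}(X+T),\qquad\|G_s\bb\|\lesssim k^{-\frac34}(X+T).
\end{equation}
Inserting \eqref{aest} and \eqref{best} in \eqref{ens}, we get $T^2\lesssim R^2+(X+T)(X+k^{-1/6}T)$. For large $k$ this yields
\begin{equation}\label{TX}
T\lesssim R+X .
\end{equation}

\underline{Step 2: cross helicity}. Test the first equation of \eqref{model} with $\bb$ and take real parts. There are no boundary terms, and
\[
\int U_s|\Na\bb|^2\lesssim R\|\bb\|+(\|\Na\ba\|+\|\bb\|)\|\Na\bb\| .
\]
An integration by parts also gives
\[
\int G_s^2|\Na\bb|^2\lesssim(\|\La\bb\|+\|\Na\bb\|)\|G_s\bb\| .
\]
Since $U_s>0$ at every Alfv\'en point, $U_s+CG_s^2\ge c>0$ on $\R_+$ for a large $C$. So the two inequalities together bound $\|\Na\bb\|^2$. Multiplying by $k^{2/3}$ and using \eqref{aest} and \eqref{best}, we obtain
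\[
X^2\lesssim R(X+T)+k^{-\frac1{12}}(X+T)^2 .
\]
With \eqref{TX} this gives $X+T\lesssim R$ for large $k$. The lemma follows from \eqref{aest}, \eqref{best} and \eqref{slipid}.
\end{proof}

\begin{lemma}\label{noslip}
Let $(\ba,\bb)\in\CD$ and $p\in H^1$ solve \eqref{model}. If $k$ is large and $\alpha^2\le\Lambda k$, then $\CE(\ba,\bb)\lesssim R$.
\end{lemma}

\begin{proof}
Let $\theta=kH_s(0)/\sqrt{\mu\ka}$, let $\lambda_\pm=\sqrt{\alpha^2\pm i\theta}$ with $\re\lambda_\pm>0$, and let $e_\pm=e^{-\lambda_\pm Y}$. Then
\[
|\lambda_\pm|\sim\re\lambda_\pm\sim|\lambda_+-\lambda_-|\sim k^{\frac12}.
\]
Define
\[
\chi^w=e_+-e_-,\qquad\xi^w=-\frac k{\ka\theta}\big(e_++e_--2e^{-\alpha Y}\big).
\]
At $Y=0$ we have $\chi^w=\xi^w=(\xi^w)''=0$ and $(\chi^w)''=2i\theta$. Since $\La e_\pm=\pm i\theta e_\pm$ and $De^{-\alpha Y}=i\Na e^{-\alpha Y}$, this pair solves the homogeneous system \eqref{model} with $(G_s,U_s)$ replaced by $(G_s(0),0)$. The pressure is a multiple of $e^{-\alpha Y}$.

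We have $|G_s-G_s(0)|+|U_s|\lesssim\min(1,Y)$, and
\[
\|\min(1,Y)De_\pm\|\lesssim k^{-\frac14},\qquad\|\min(1,Y)De^{-\alpha Y}\|\lesssim1 .
\]
So the pair solves \eqref{model} itself with sources of norm $O(k)$. Direct integration also gives $\CE(D\chi^w,D\xi^w)\lesssim k^{5/4}$.

Choose $\sigma=\chi''(0)/(2i\theta)$, and put $\tilde\ba=D(\chi-\sigma\chi^w)$ and $\tilde\bb=D(\xi-\sigma\xi^w)$. Lemma \ref{slip} applies and gives $\CE(\tilde\ba,\tilde\bb)\lesssim R+k|\sigma|$. Since $\chi'(0)=0$,
\[
k^{\frac12}|\sigma|\lesssim|\sigma(\chi^w)'(0)|=|\tilde a_1(0)|\lesssim\|\tilde\ba\|^{\frac34}\|\tilde\ba''\|^{\frac14}\lesssim k^{-\frac34}(R+k|\sigma|).
\]
For large $k$ we get $|\sigma|\lesssim k^{-5/4}R$. Hence $\CE(\ba,\bb)\lesssim R+k^{5/4}|\sigma|\lesssim R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We have $\|\bb\|+\|\Na\bb\|\lesssim k^{-1/3}\CE(\ba,\bb)$. So \eqref{R} and Lemma \ref{noslip} give $R+\CE(\ba,\bb)\lesssim\|F\|$ for large $k$. By \eqref{back} and Hardy's inequality, this bounds the first two terms of \eqref{highest}. It also proves \eqref{maxreg} when $m=0$.

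For the third term, write $\bu-\bh=\ba+(U_s-H_s)\bb+(U_s-H_s)'\xi\be$. The function $|G_s|^{-4/5}$ is locally integrable and is bounded at infinity. Hence
\begin{align*}
|\xi(Y)|&\lesssim(1+Y)^{\frac12}\big\||G_s|^{\frac25}\bb\big\|\le(1+Y)^{\frac12}\|\bb\|^{\frac35}\|G_s\bb\|^{\frac25}\\
&\lesssim(1+Y)^{\frac12}k^{-\frac7{10}}\|F\| .
\end{align*}
With \eqref{onefamily} and (A1), this gives $\|\bu-\bh\|\lesssim k^{-7/10}\|F\|$.

For the last term, \eqref{ray} holds with $\|\bS\|\lesssim\|F\|/k$. So \eqref{wt} gives $k\|Z^{1/2}G_s\bb\|\lesssim\|F\|$. Since $Z\le\sqrt\vep\,Y$,
\[
Z^{\frac12}\lesssim Z^{\frac12}|G_s|+\vep^{\frac14},\qquad Z^{\frac12}(|U_s'|+|H_s'|)\lesssim\vep^{\frac14}Y^{-1}.
\]
Thus \eqref{back} yields $k\|Z^{1/2}W\|\lesssim\|F\|+k\vep^{1/4}\|\bb\|$. Finally,
\[
k\vep^{\frac14}\|\bb\|=(k^{\frac23}\|\bb\|)^{\frac34}(\alpha^2\|\bb\|)^{\frac14}\lesssim\|F\| .\qedhere
\]
\end{proof}

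\subsection{Estimate on bounded modes}
In this subsection $k>0$ is fixed, and constants may depend on it. Let $K_0$ be the action of $K$ on the tangential components $w=(u,h)=(\phi',\psi')$. Differentiating its second equation, we see that \eqref{res} is equivalent to
\begin{equation}\label{res2}
ik\sA w-\sB w''+ikK_0w=0,\qquad w\in H^2,\quad u(0)=h'(0)=0 .
\end{equation}
The matrix $\sB^{-1}\sA$ is diagonalizable with real nonzero eigenvalues. So $ik\sA-\sB\pa_Y^2$ has an exponentially decaying fundamental solution, and its decaying null solutions form a space of dimension two. By the energy identity, no nonzero one satisfies both boundary conditions. Hence $ik\sA-\sB\pa_Y^2$, with these conditions, is an isomorphism onto $L^2$.

\begin{lemma}\label{nonres}
If $k\notin\CR$, then \eqref{maxreg} holds for all small $\alpha$.
\end{lemma}

\begin{proof}
Otherwise there are $\alpha_j\to0$ and solutions $W_j$ with $\|W_j\|+\|\nabla_{\!\alpha_j}^2W_j\|=1$ and $\|F_j\|\to0$. Along a subsequence, $W_j\rightharpoonup W$ in $H^2$, and $(1+Y)^{-1}W_j$ converges strongly in $L^2$. By \eqref{farest}, $W\ne0$. The normal components $-i\alpha_j(\phi_j,\psi_j)$ tend to zero locally.

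By the equation, $\alpha_jp_j$ and $p_j'$ are bounded in $L^2$. Any weak limit of $\alpha_jp_j$ is therefore a constant in $L^2(\R_+)$, hence zero. So the tangential part of $W$ is a nonzero solution of \eqref{res2}, a contradiction.
\end{proof}

\begin{lemma}\label{qm}
If $k\in\CR$, then for $0<\alpha\le1$ problem \eqref{mode} has a solution with
\[
\|W\|\ge c>0,\qquad|F(Y)|\le C\alpha(1+Y)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $(\phi,\psi)\neq0$ solve \eqref{res}, and let $w=(\phi',\psi')$. Since $w$ is bounded and $(\phi,\psi)=O(Y^{1/2})$, we have $K_0w=O((1+Y)^{-2})$. By the decay of the fundamental solution, $w=O((1+Y)^{-2})$. So $\phi$ and $\psi$ are bounded. Repeating the argument gives $|w|+|w'|\lesssim(1+Y)^{-3}$. In particular, $\zeta=U_s\phi-H_s\psi$ equals $\zeta_\infty+O((1+Y)^{-2})$ for some constant $\zeta_\infty$.

Take a smooth $\eta\ge0$ with $\eta=0$ on $[0,1]$ and $\eta(Y)=Y$ for $Y\ge2$. Put $\vartheta=e^{-\alpha\eta}$ and
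\[
W=\big(D(\phi\vartheta),D(\psi\vartheta)\big)\in\CD,\qquad p=k\zeta_\infty\vartheta .
\]
By \eqref{res}, these solve \eqref{mode} with $\bq=Dr$, where $r=-\ka(2\psi'\vartheta'+\psi\La\vartheta)$, and
\begin{align*}
f_1&=ik(\zeta\vartheta'+\alpha\zeta_\infty\vartheta)-\mu\big(\phi''\vartheta'+(2\phi'\vartheta'+\phi\La\vartheta)'\big),\\
f_2&=k(\alpha\zeta\vartheta+\zeta_\infty\vartheta')+i\alpha\mu\La(\phi\vartheta).
\end{align*}
Note that $r(0)=0$. On $[0,2]$ all these terms are $O(\alpha)$. For $Y\ge2$ we have $\vartheta'=-\alpha\vartheta$ and $\La\vartheta=0$, which gives the bound on $F$. Finally, $\|W\|\ge\|w\|_{L^2(0,1)}$, and this is positive by uniqueness for the ordinary differential system \eqref{res}.
\end{proof}

\subsection{Final estimates}

\begin{proof}[Proof of Proposition \ref{lin}]
By Lemma \ref{qm}, no bound $\|W\|\le C\|F\|$ can hold uniformly as $\vep\to0$ at a resonant $k$. So (ii) and Proposition \ref{high} show that $\CR\subset[k_0,k_1]$.

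The operator $ik\sA-\sB\pa_Y^2$ remains invertible for $k$ in a connected complex neighborhood of $(0,\infty)$. On that set, $k\mapsto ikK_0(ik\sA-\sB\pa_Y^2)^{-1}$ is an analytic family of compact operators on $L^2$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, the identity plus such a family is invertible either nowhere or outside a set without limit points in the domain. Small real $k$ are not resonant, so the second alternative holds. Hence $\CR$ is finite.

Let $\varrho\notin\Sigma$. Proposition \ref{high} covers the frequencies $n/\varrho\ge k_1$. Lemma \ref{nonres} covers the finitely many others, once $\vep$ is small. So every mode satisfies \eqref{highest}, and satisfies \eqref{maxreg} if $m=0$. By Lemma \ref{const}, every mode is uniquely solvable. We now return to the variable $y$, in which $\Na^2$ becomes $\vep\nabla^2$, and sum by Parseval's identity. The equation then gives $\nabla P\in L^2(\Omega)$.
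\end{proof}

\section{Nonlinear stability}

We write a solution of \eqref{pert} as $W_0+W$, where from now on $W=(u,v,h,g)\in\CX$ denotes its oscillating part. Average the tangential equations in $x$ and use $\pa_yW_0\in L^2$. This gives
\begin{equation}\label{mean}
\mu\vep u_0'=\CP_0(uv-hg),\qquad\ka\vep h_0'=\CP_0(vh-ug),\qquad u_0(0)=h_0(0)=0 .
\end{equation}
The condition $h_0'(0)=0$ is then automatic. The averaged normal equations only say that the mean pressure is $\CP_0(g^2-v^2)$ up to a constant. Thus $W_0=\CM(W,W)$, where $\CM$ is the symmetric bilinear map defined by \eqref{mean}.

\begin{lemma}\label{bil}
For any $\varrho>0$ and $W,\tilde W,\hat W\in\CX$, the function $V=\CM(W,\tilde W)$ satisfies
\begin{align}
\|\CN(W,\tilde W)\|_{L^2(\Omega)}&\lesssim\vep^{-\frac12}\|W\|_\CX\|\tilde W\|_\CX,\label{b1}\\
\|V'\|_{L^1}+\|V'\|+\|Z^{-\frac12}V\|_{L^\infty}&\lesssim\vep^{-1}\|W\|_\CX\|\tilde W\|_\CX,\label{bm}\\
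\|\CN(V,\hat W)\|_{L^2(\Omega)}+\|\CN(\hat W,V)\|_{L^2(\Omega)}&\lesssim\vep^{-1}\|W\|_\CX\|\tilde W\|_\CX\|\hat W\|_\CX.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Let $\bz^\pm=\bu\pm\bh$, and let $c_n$ be the $\CX$-norm of the $n$-th mode of $W$. Then $\sum c_n^2\lesssim\|W\|_\CX^2$, and
\[
|n|^{\frac23}\|W_n\|+|n|^{\frac7{10}}\|\bz^-_n\|+\vep\|W_n''\|+\vep n^2\|W_n\|\lesssim c_n .
\]
Interpolation gives
\begin{equation}\label{modes}
\begin{aligned}
\|W_n\|_{L^\infty}&\lesssim\vep^{-\frac14}|n|^{-\frac12}c_n,&\qquad|n|\|W_n\|&\lesssim\vep^{-\frac14}c_n,\\
\|\bz^-_n\|_{L^\infty}&\lesssim\vep^{-\frac14}|n|^{-\frac{21}{40}}c_n,&|n|\|\bz_n^-\|&\lesssim\vep^{-\frac14}|n|^{-\frac1{40}}c_n,\\
\|(v_n,g_n)\|_{L^\infty}&\lesssim|n|^{-\frac16}c_n,&\|W_n'\|&\lesssim\vep^{-\frac12}|n|^{-\frac13}c_n .
\end{aligned}
\end{equation}
For $(v_n,g_n)$ we used $\|(v_n',g_n')\|\lesssim|n|\|W_n\|$, which follows from incompressibility.

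The sum and the difference of the two components of $\CN(W,\tilde W)$ are $\bz^-\cdot\nabla\tilde\bz^+$ and $\bz^+\cdot\nabla\tilde\bz^-$. We must therefore bound
\[
z_1^-\pa_x\tilde\bz^+,\qquad z_1^+\pa_x\tilde\bz^-,\qquad z_2^\mp\pa_y\tilde\bz^\pm .
\]
Put the first factor in $L^\infty_y$ and the second in $L^2_y$. By \eqref{modes}, the $L^2(\Omega)$ norm of each term is at most
\[
C\vep^{-\frac12}\big\|(|n|^{-s}c_n)*(|n|^{-t}\tilde c_n)\big\|_{\ell^2},\qquad(s,t)=(\tfrac{21}{40},0),\ (\tfrac12,\tfrac1{40}),\ (\tfrac16,\tfrac13),
\]
respectively. In each case multiplication maps $H^s(\mathbb T)\times H^t(\mathbb T)$ to $L^2(\mathbb T)$. In the first two cases this holds because $s+t>1/2$, and in the third because $H^{1/6}\subset L^3$ and $H^{1/3}\subset L^6$. This proves \eqref{b1}.

Every product in \eqref{mean} contains a normal component. So the Cauchy--Schwarz inequality and \eqref{modes} bound $V'$ in $L^1$ and in $L^2$. Since $V(0)=0$, we have $|V(y)|\le\min(\|V'\|_{L^1},\sqrt y\,\|V'\|)$, and \eqref{bm} follows.

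Finally, $|\CN(V,\hat W)|\lesssim|V||\pa_x\hat W|$ and $|\CN(\hat W,V)|\lesssim|(\hat v,\hat g)||V'|$. The first is bounded by \eqref{bm} and the last term of the $\CX$-norm. The second is bounded by \eqref{bm}, \eqref{modes} and Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $W\in\CX$ put
\[
\mathcal G(W)=\CQ_0\CN\big(W+\CM(W,W),\,W+\CM(W,W)\big).
\]
This is an admissible force. Indeed, for divergence-free fields
\[
\bu\cdot\nabla\bh-\bh\cdot\nabla\bu=(\pa_y,-\pa_x)(vh-ug),
\]
and $vh-ug$ vanishes at the wall. Let $\mathcal S$ be the solution operator of Proposition \ref{lin}. Then \eqref{pert} is equivalent to
\[
W=\mathcal S\big(F-\mathcal G(W)\big),\qquad W_0=\CM(W,W).
\]
The term $\CN(W_0,W_0)$ vanishes. So on the ball $\|W\|_\CX\le\delta_0\vep^{1/2}$, Lemma \ref{bil} gives
\[
\|\mathcal G(W)-\mathcal G(\tilde W)\|_{L^2(\Omega)}\lesssim(\delta_0+\delta_0^2)\|W-\tilde W\|_\CX,\qquad\mathcal G(0)=0 .
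\]
Choose first $\delta_0$ and then $\delta_1$ small. Under \eqref{thr}, the map $W\mapsto\mathcal S(F-\mathcal G(W))$ is a contraction of this ball with constant $1/2$. This proves existence, uniqueness and \eqref{e1}. Estimate \eqref{e3} follows from \eqref{bm}.

Besides \eqref{modes}, we have $\|W_n\|_{L^\infty}\lesssim\vep^{-1}|n|^{-3/2}c_n$. Use \eqref{modes} for $|n|\le\vep^{-3/4}$ and this bound for the other $n$. The Cauchy--Schwarz inequality then gives \eqref{e2}.

If $m=0$, Proposition \ref{lin} lets us run the same argument with $\|\pa_xW\|_{L^2(\Omega)}$ added to the norm. Then $\|W_n\|_{L^\infty}\lesssim\vep^{-1/4}|n|^{-3/4}c_n$, which removes the logarithm. The proof of \eqref{b3} now needs only the bounds on $\|V\|_{L^\infty}$ and $\|V'\|$. These also hold when $h_0$ is normalized at infinity.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)}]
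Take a real nonzero $\beta\in C_c^\infty(1,2)$ and $0<t\le1$. Let
\[
\Phi=t\sqrt\vep\,\beta(y)\cos(x/\varrho+y),\qquad W=(\pa_y\Phi,-\pa_x\Phi,0,0).
\]
Then $\CP_0(uv)=-t^2\vep\beta^2/(2\varrho)$. So \eqref{mean} gives $h_0=0$ and
\[
u_0(y)=u_*(y):=-\frac{t^2}{2\mu\varrho}\int_0^y\beta^2 .
\]
Define the admissible force $F^\vep=\CL_\vep W+\mathcal G(W)$. On the support of $W$ we have $|\pa_yU_s|+|\pa_yH_s|\lesssim\vep$. With Lemma \ref{bil}, this gives $\|W\|_\CX+\|F^\vep\|_{L^2(\Omega)}\lesssim t\sqrt\vep$. If $t$ is small, independently of $\vep$, then $\|F^\vep\|_{L^2(\Omega)}\le\delta\sqrt\vep$ and $W$ lies in the ball of uniqueness. So $W_0+W$ is the solution given by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(b)}]
Let $k=n/\varrho\in\CR$. Multiply the solution in Lemma \ref{qm} by $e^{ikx}$ and take the real part. Since $\alpha=k\sqrt\vep$ and $\vep^{-1/4}Z^{1/2}\le Y^{1/2}$, this gives \eqref{quasi}.

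Now fix a small $\vep$. Suppose that every sufficiently small admissible force has a solution satisfying \eqref{e1} with a constant $C_*$. Apply this to $tF$, divide the oscillating part by $t$, and let $t\to0$. By Lemma \ref{bil} the nonlinear terms disappear. A weak limit thus solves the linear problem with force $F$, and its $\CX$-norm is at most $C_*\|F\|_{L^2(\Omega)}$.

So the operator of each nonzero mode is onto, and by Lemma \ref{const} it is also injective. Taking $F=F^\vep$, we obtain $\|W^\vep\|_\CX\le C_*\|F^\vep\|_{L^2(\Omega)}$. By \eqref{quasi}, $C_*\ge c\vep^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(c)}]
If $\bar M$ is small, then \eqref{maxreg} holds for all $k$ and $\alpha$ by (iii). Lemma \ref{qm} then shows that $\CR$ is empty.

For the example, let $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. For small $\tau>0$ take
\[
U_s=0,\qquad H_s(Y)=\sqrt{\mu\ka}\,\Big(\tau+\frac1\tau\,\beta\Big(\frac{Y-1}\tau\Big)\Big).
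\]
This profile satisfies (A1)--(A3), and $\inf G_s>0$. Put
\[
B=\frac{kH_s}{\sqrt{\mu\ka}},\qquad\phi=i\sqrt{\ka/\mu}\,\varphi,\qquad\sigma=\varphi''-B\psi .
\]
The equations in \eqref{res} become the real system
\begin{equation}\label{real}
\varphi''=\sigma+B\psi,\qquad\sigma'=-2B\psi',\qquad\psi''=B\varphi .
\end{equation}
Its solutions with $\varphi(0)=\varphi'(0)=\psi(0)=0$ are parametrized by $\sigma(0)=2a$ and $\psi'(0)=b$.

For $Y\ge1+\tau$ we have $B=2s^2$, where $s=\sqrt{k\tau/2}$. There $w=\varphi'+i\psi'$ solves $w''=2is^2w$. So $w$ decays exponentially precisely when $w'+(1+i)sw=0$ at $Y=1+\tau$. For real $a,b$ this means
\begin{equation}\label{match}
\sigma+2s^2\psi+s(\varphi'-\psi')=0,\qquad2s\varphi+\varphi'+\psi'=0\qquad\text{at }Y=1+\tau .
\end{equation}
These are two linear equations for $(a,b)$. Their determinant $d_\tau(k)$ is real and continuous in $k$, and each of its zeros is a resonant frequency.

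We compute its limit as $\tau\to0$. On $[0,1]$ we have $B\to0$, so
\[
(\varphi,\varphi',\sigma,\psi,\psi')(1)\to(a,2a,2a,b,b).
\]
On $[1,1+\tau]$ use the variable $t=(Y-1)/\tau$. The coefficients of \eqref{real}, viewed as a first-order system for these five unknowns, converge uniformly. In the limit $\varphi=a$ and $\psi=b$ stay constant, while
\[
\frac{d\varphi'}{dt}=k\beta b,\qquad\frac{d\psi'}{dt}=k\beta a,\qquad\frac{d\sigma}{dt}=-2k\beta\psi' .
\]
At $t=1$ this gives $\varphi'=2a+kb$, $\psi'=b+ka$ and $\sigma=2a-2kb-k^2a$. Since $s\to0$,
\[
\lim_{\tau\to0}d_\tau(k)=\det\begin{pmatrix}2-k^2&-2k\\2+k&1+k\end{pmatrix}=2+6k+k^2-k^3 .
\]
The limit equals $2$ at $k=3$ and $-22$ at $k=4$. For every small $\tau$, the function $d_\tau$ therefore has a zero in $(3,4)$, and $\CR$ is not empty.
\end{proof}

\end{document}
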